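\documentclass[aip,rsi,amsmath,amssymb,preprint]{revtex4-1}
\usepackage{hyperref}

\begin{document}

\title{Imaging based feedback cooling beyond the Nyquist frequency and its quantum limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cameras offer a robust way to feedback cool levitated particles, but their use has been confined to slow oscillators far from the quantum regime. Here, we show theoretically that neither restriction is inherent, and we derive the cooling limit of a camera. A flash-illuminated image is a linear position measurement which can be as efficient as ideal homodyne detection through the same lens. We propose flashes spaced by an odd number of quarter periods, each followed by one delayed kick. For spacing $\Delta$, ambient heating rate $\Gamma$ and efficiency $\eta$, the mean phonon number is given exactly by $2\bar n+1=(\sqrt{\Gamma\Delta}+\sqrt{\Gamma\Delta+\eta^{-1/2}})^2$, whatever the oscillation frequency. We also prove a lower bound covering every illumination waveform and every adaptive controller with one position reading per frame. The two results coincide for oscillators much faster than the camera. The ground state is then accessible if $\eta>1/9$ and the frame rate exceeds $12\Gamma/(3-\eta^{-1/2})^2$, and this threshold cannot be lowered.
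\end{abstract}

\maketitle

\section{Introduction}

Control of the center-of-mass motion of levitated particles underlies proposals for force sensing and for tests of quantum mechanics with massive objects.\cite{review} Paul traps are well suited to these goals because they need no trapping light and have reached quality factors above $10^{10}$.\cite{dania} In optical traps, feedback has already brought a nanoparticle to its motional ground state.\cite{magrini,tebb21} These experiments use interferometric detection. For a measurement efficiency $\eta$, the occupation can then approach $(\eta^{-1/2}-1)/2$,\cite{doherty,tebb19} provided that a reference beam is kept matched to the scattered light in phase and in shape.

A camera needs no reference beam and can follow the particle over a large range.\cite{bullier} Minowa \textit{et al.}\cite{minowa} computed image centroids in real time at 221 fps and cooled a nanoparticle in a Paul trap, with axial frequencies of 20--40 Hz, to 5.8 K. They proposed the method for low frequency oscillators, with faster processing as the route to higher frequencies. Ren \textit{et al.}\cite{ren} reached 6.8 K with an event based camera, cooled several particles at once, and suggested tracking above 100 kHz for ground state cooling in optical traps. Strobed illumination\cite{lewandowski} and camera-triggered force pulses\cite{hansen,koller} have been used to damp larger, magnetically levitated objects. On the theoretical side, cooling by pulsed measurement is well established.\cite{caves,vanner} The closest work is that of Brunelli \textit{et al.},\cite{brunelli} who found the conditional state produced by homodyne pulses a quarter period apart. To our knowledge, the lowest energy that a camera can actually maintain has not been determined. The difficulty is that the light heats the particle at once, while the information it carries arrives a frame later.

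In this paper, we give a cooling scheme that works at any oscillation frequency $\omega$, together with a bound on all competing schemes. Let $\tau$ be the time that the camera needs per frame and $\Gamma$ the heating rate in the dark. Define $n_*$ by
\begin{equation}
2n_*(A)+1=\left(\sqrt{A}+\sqrt{A+\eta^{-1/2}}\right)^2 .
\label{eq:nstar}
\end{equation}
Our main result is that the lowest time-averaged occupation satisfies
\begin{equation}
n_*\big(\Gamma[\tau-1/\omega]\big)\le \bar n_\mathrm{min}\le n_*\big(\Gamma[\tau+\pi/\omega]\big),
\label{eq:main}
\end{equation}
where the left inequality requires $\omega\tau>1$. For $\omega\tau\gg1$ the limit is therefore $n_*(\Gamma\tau)$. The camera has to be faster than the heating, but it can be far slower than the oscillation. Our study is analytical, and no experiment or simulation is reported.

\section{Levitated nanoparticle observed by a camera}

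We consider the axial motion of a particle of mass $m$ in a linear Paul trap, which is confined by the static field. We use $q=z/z_0$ and $p=p_zz_0/\hbar$ with $z_0=\sqrt{\hbar/m\omega}$. The occupation $\bar n$ is the long-time average of $(\langle q^2+p^2\rangle-1)/2$, taken over all times and not only just after a correction. An end-cap electrode supplies a uniform feedback force. Gas collisions, voltage noise and vibration supply a white force noise which adds $\Gamma$ phonons per second. We neglect gas damping, since $\bar n$ is far below its thermal value.

In an interval of length $L$, the vector $(q,p)$ rotates through the angle $\omega L$ and acquires noise with covariance
\begin{equation}
Q(L)=2\Gamma\int_0^L
\begin{pmatrix}\sin^2\omega t&\sin\omega t\cos\omega t\\ \sin\omega t\cos\omega t&\cos^2\omega t\end{pmatrix}dt .
\label{eq:Q}
\end{equation}
This matrix has trace $2\Gamma L$ and eigenvalues $\Gamma(L\pm|\sin\omega L|/\omega)$. Both diagonal elements equal $\Gamma L$ when $L$ is an odd number of quarter periods.

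The $k$th exposure ends at time $t_k$ and lies within $(t_{k-1},t_k]$. It yields one position reading $y_k$. Readout and processing take a time $\tau$, so $y_k$ becomes available at $t_k+\tau$, and successive frames obey $t_{k+1}-t_k\ge\tau$. A loop that handles one frame per iteration at 221 fps has $\tau=4.5$ ms. If the latency and the frame period of a camera differ, our lower bounds apply with $\tau$ equal to the smaller of the two, and our cooling scheme applies with the larger.

\section{Imaging based position measurement at the quantum limit}
\label{sec:imaging}

We first show that a flash much shorter than $1/\omega$ acts as
\begin{equation}
y=q+\xi,\qquad p\to p+\kappa,
\label{eq:flash}
\end{equation}
where the imprecision $\xi$ and the recoil $\kappa$ have zero mean and are independent of the prior state of the particle. Their variances $r$ and $v$ define the efficiency through
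\begin{equation}
rv=\frac{1}{4\eta}.
\label{eq:eff}
\end{equation}
We then calculate the best $\eta$ for a given lens. It is known that direct imaging can extract all the lateral position information in the collected light,\cite{tsang,zhang} and the backaction of imaging has been studied for mechanical resonators.\cite{pluchar} For feedback we also need an estimator that stays linear at every amplitude.

We take a point dipole illuminated by a coherent plane wave of wave number $k_0$, traveling along $x$ and polarized along $z$. The transverse coordinates are held fixed, with the particle in the focal plane of an aplanatic lens whose axis is $y$. A polarizing beam splitter forms two strongly magnified images on a photon-counting sensor. The sensor is ideal apart from an overall detection probability $\eta_d$. Let $\theta$ be the polar angle from the lens axis and $\varphi$ the azimuth from $z$. A scattered photon has $k_z=k_0\sin\theta\cos\varphi$ and the angular distribution $P=(3/8\pi)(1-k_z^2/k_0^2)$. The two pupil fields are proportional to\cite{novotny}
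\[
\frac{\cos\theta\cos^2\varphi+\sin^2\varphi}{\sqrt{\cos\theta}},\qquad
\frac{(\cos\theta-1)\sin\varphi\cos\varphi}{\sqrt{\cos\theta}} .
\]
Both are real and even under inversion of the pupil. Their Fourier transforms, the image amplitudes $\psi_j(\mathbf R)$ with $j=1,2$, are therefore real and even. We refer $\mathbf R$ to the object plane and normalize $\sum_j\int\psi_j^2=1$.

Each scattered photon acquires the phase $e^{-ik_zz}$. This interaction translates the image by $z$ and transfers the momentum $-\hbar k_z$ to the particle. For a Poisson number of scattered photons with mean $N$, the recoil has zero mean and variance
\begin{equation}
v=Nz_0^2\int_{4\pi}k_z^2P\,d\Omega=Nk_0^2z_0^2/5 .
\label{eq:v}
\end{equation}
Suppose that the estimate increases by $d$ whenever all counts are translated by $d$ along $z$. Its error then depends only on the photon coordinates before the translation, and Eq.~(\ref{eq:flash}) holds as an operator identity, with no expansion in $k_0z$. Because the $\psi_j$ are real, the symmetrized correlation of $\xi$ and $\kappa$ vanishes.

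The Fisher information about $z$ per count is $f=4\sum_j\int(\partial_z\psi_j)^2$. By Parseval's theorem, the information per flash is $4\eta_dN\int_\mathrm{lens}k_z^2P\,d\Omega$. The Cram\'er--Rao inequality and Eq.~(\ref{eq:v}) then limit the efficiency to
\begin{equation}
\eta=\eta_d\,\frac{\int_\mathrm{lens}k_z^2P\,d\Omega}{\int_{4\pi}k_z^2P\,d\Omega}
=\eta_d\left(\frac12-\frac{15c+10c^3-9c^5}{32}\right),
\label{eq:eta}
\end{equation}
where $c=\sqrt{1-\mathrm{NA}^2}$. This is the efficiency of the ideal homodyne scheme of Ref.~\onlinecite{tebb19} restricted to the same lens. We find $\eta/\eta_d=0.17$ for $\mathrm{NA}=0.8$ and $0.27$ for $\mathrm{NA}=0.9$.

The plain centroid does not reach this value. The aperture edge gives $\psi_j$ a tail of order $|\mathbf R|^{-3/2}$, so the variance of the centroid diverges with the size of the image. We use instead a weighted centroid, following the one-step construction of statistics.\cite{vaart} Of the $M$ counts, select at random an odd number $M_1\simeq M^{2/3}$ and let $z_1$ be their median along $z$. With the other $M_2=M-M_1$ counts, at positions $\mathbf R_i$ in images $j_i$, form
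\begin{equation}
z_\mathrm{est}=z_1+\frac1{M_2}\sum_iW_{j_i}(\mathbf R_i-z_1\mathbf e_z).
\label{eq:est}
\end{equation}
The weights $W_j$ are smooth, odd, of bounded support, and normalized by $\sum_j\int\psi_j^2\,\partial_zW_j=1$. This estimate has the translation property above, and it is unbiased by inversion symmetry.

To find its variance, let $\delta=z_1-z$ and let $\Phi$ be the distribution function of one count along $z$ for a particle at the origin. The Chernoff bound gives
\[
\Pr(|\delta|>s)\le2\{4\Phi(s)[1-\Phi(s)]\}^{M_1/2}.
\]
Since $\Phi'(0)>0$ and $1-\Phi(s)=O(1/s)$, it follows that $\langle\delta^4\rangle=O(M_1^{-2})$. At fixed $\delta$, Taylor's theorem shows that $z_\mathrm{est}-z$ has mean $O(\delta^2)$ and variance at most $[\sum_j\int W_j^2\psi_j^2+O(|\delta|)]/M_2$. Hence
\[
\langle(z_\mathrm{est}-z)^2\rangle\le\frac{1}{M}\Big[\sum_j\int W_j^2\psi_j^2+o(1)\Big].
\]
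After integration by parts, the normalization reads $-2\sum_j\int(W_j\psi_j)\,\partial_z\psi_j=1$. The sum in brackets therefore approaches $1/f$ as $W_j\psi_j$ approaches $-2\partial_z\psi_j/f$ in the mean square. This approximation is possible because $\psi_j$ is analytic and vanishes only on a set of zero area.

Equation~(\ref{eq:eta}) is thus attained in the limit of many counts. This is the relevant limit, because $v\sim1$ requires $N\sim(k_0z_0)^{-2}$, typically $10^6$ or more. We ignore the exponentially rare frames with too few counts to form the estimate. Below, $\eta$ denotes the efficiency actually realized in Eq.~(\ref{eq:eff}), including any technical noise.

\section{Stroboscopic velocity damping}
\label{sec:strobe}

A long exposure averages out the motion of a fast oscillator. We therefore use one flash at the end of each frame and choose the spacing
\begin{equation}
\Delta=\text{the smallest odd multiple of }\pi/2\omega\text{ with }\Delta\ge\tau ,
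\end{equation}
so that $\Delta<\tau+\pi/\omega$. Write $\sigma=\sin\omega\Delta=\pm1$. At the time of flash $k$, a short voltage pulse applies the kick
\begin{equation}
p\to p+\sigma Ky_{k-1},
\label{eq:kick}
\end{equation}
with gain $0<K<2$. The position measured by the previous flash has by then turned into momentum, so the kick opposes the velocity. This is the rule for placing the pickup and the kicker in stochastic cooling of particle beams.\cite{vdm} The controller stores one number and needs no filter or separate delay line.

We now show that the optimized scheme gives exactly $\bar n=n_*(\Gamma\Delta)$. Let $(q_k,p_k)$ be the values just before flash $k$, and let $(w_k,w_k')$ be the ambient noise added in the following interval. Then
\[
q_{k+1}=\sigma(p_k+\kappa_k+\sigma Ky_{k-1})+w_k,\qquad p_{k+1}=-\sigma q_k+w_k' .
\]
Eliminating the momentum gives
\begin{equation}
q_{k+1}=-(1-K)q_{k-1}+K\xi_{k-1}+\sigma\kappa_k+\sigma w_{k-1}'+w_k .
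\label{eq:rec}
\end{equation}
The five terms on the right are independent, since the noise terms come from different flashes or intervals and none of them affects $q_{k-1}$. By Eq.~(\ref{eq:Q}), $w_k$ and $w_{k-1}'$ each have variance $\Gamma\Delta$. From any initial state of finite energy, $\langle q_k^2\rangle$ therefore converges geometrically to
\begin{equation}
V=\frac{K^2r+v+2\Gamma\Delta}{K(2-K)} .
\label{eq:V}
\end{equation}
Just after a flash and its kick, $\langle q^2\rangle=V$ and $\langle p^2\rangle=V-\Gamma\Delta$. Their sum then grows linearly by $2\Gamma\Delta$ until the next flash. Its time average is $2V$, so $\bar n=V-1/2$. No assumption of Gaussian noise or small amplitude has been used.

It remains to choose the flash energy and the gain. Equation~(\ref{eq:eff}) gives $K^2r+v\ge K/\sqrt\eta$, with equality at $v=K/(2\sqrt\eta)$. With $A=\Gamma\Delta$ and $B=A+\eta^{-1/2}$, we then have
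\begin{equation}
V=\frac AK+\frac B{2-K}\ge\frac{(\sqrt A+\sqrt B)^2}{2},
\end{equation}
with equality at $K=2\sqrt A/(\sqrt A+\sqrt B)<1$. This proves $\bar n=n_*(\Gamma\Delta)$ and the right inequality in Eq.~(\ref{eq:main}).

The timing need not be precise for the loop to be stable. For a general spacing, the noise-free recursion is
\[
q_{k+1}=2\cos(\omega\Delta)\,q_k-(1-K\sigma\sin\omega\Delta)\,q_{k-1},
\]
with $\sigma$ kept at its nominal value. It decays when $0<K\sigma\sin\omega\Delta<2-2|\cos\omega\Delta|$. For $K\le1$, this includes all phase errors up to $30^\circ$.

When $\Gamma\Delta\gg\eta^{-1/2}$, the occupation is $\bar n\simeq2\Gamma\Delta$. In the opposite limit,
\begin{equation}
2\bar n+1=\eta^{-1/2}+2\eta^{-1/4}\sqrt{\Gamma\Delta}+O(\Gamma\Delta).
\label{eq:small}
\end{equation}
For comparison, consider ideal continuous homodyne detection of a fast oscillator, with recoil heating rate $\Gamma_b$ and a loop delay $\Delta$. The conditional variance of the optimal filter,\cite{doherty} plus the heating during the delay, gives $2\bar n+1=\sqrt{(1+\Gamma/\Gamma_b)/\eta}+2(\Gamma+\Gamma_b)\Delta$. Minimizing over $\Gamma_b$ reproduces both explicit terms of Eq.~(\ref{eq:small}). To this order, the camera performs as well as an interferometer with the same efficiency and delay.

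As an illustration, we take the trap of Ref.~\onlinecite{dania}, where $m=4.3\times10^{-17}$ kg, $\omega/2\pi=1.28$ kHz and the measured heating rate in the dark is $\Gamma=3.1\times10^4$ s$^{-1}$. This frequency is more than eleven times the Nyquist frequency of a 221 fps camera. The spacing is 25 quarter periods, or $\Delta=4.88$ ms. For $\mathrm{NA}=0.9$ and $\eta_d=0.8$, we have $\eta=0.22$ and predict $\bar n=304$, or 19 $\mu$K. The prediction is insensitive to the optics, since $\eta=10^{-4}$ still gives $\bar n=396$. If instead $\eta=0.22$ but the sensor accepts only $10^6$ counts per frame at 780 nm, Eq.~(\ref{eq:V}) with $K=0.83$ gives $\bar n\simeq364$. These estimates treat the particle as a point dipole. They lie five orders of magnitude below the temperatures measured in Refs.~\onlinecite{minowa} and \onlinecite{ren}, although they also benefit from a much better vacuum.

\section{Lower bound for arbitrary illumination and feedback}
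\label{sec:bound}

One might hope to do better with a Kalman filter, shaped exposures, unequal flashes or adaptive timing. We now allow all of these. The frame times, the illumination and the force may depend in any way on the readings already available.

We describe the illumination by the recoil variance $dv(t)$ that it delivers in a time $dt$. A flash is a delta function in $dv/dt$, and steady illumination is a constant. For motion small compared with the diffraction spot, the frame records the illumination-weighted mean position,
\begin{equation}
y_k=\bar q_k+\xi_k,\qquad \bar q_k=\frac1{v_k}\int q\,dv,\qquad r_kv_k\ge\frac1{4\eta},
\label{eq:frame}
\end{equation}
where the integral runs over the exposure and $v_k=\int dv$. In this section we take the imprecision, the recoil and the ambient noise to be independent and Gaussian, as appropriate for many scattering events. The initial state is Gaussian with covariance determinant above $1/(4\eta)$, as is any thermal state with $2\bar n+1>\eta^{-1/2}$. We prove that every such scheme obeys
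\begin{align}
\bar n&\ge n_*\big(\Gamma[\tau-1/\omega]\big)&&\text{for }\omega\tau>1,\label{eq:lower}\\
2\bar n+1&\ge\eta^{-1/2}+3\Gamma\tau&&\text{for all }\omega.\label{eq:lower2}
\end{align}
The proof is a dissipation inequality in the sense of Willems.\cite{willems} Its storage function is the logarithm of the amount by which the covariance determinant exceeds $1/(4\eta)$.

We multiply all variances by $2\sqrt\eta$, so that $r_kv_k\ge1$. For $\omega\tau>1$, define
\begin{equation}
\gamma=2\sqrt\eta\,\Gamma\left(1-\frac1{\omega\tau}\right),\qquad g=\gamma\tau,\qquad u+\frac1u=2+2g,
\label{eq:u}
\end{equation}
with $u\ge1$. In these units, Eq.~(\ref{eq:Q}) gives $Q(L)\ge\gamma L\mathbf 1$ for $L\ge\tau$, and $\operatorname{tr}Q(L)\ge2\gamma L$ for all $L$. Solving for $u$ shows that $u/\sqrt\eta=2n_*(\Gamma[\tau-1/\omega])+1$. Equation~(\ref{eq:lower}) thus states that the time average of the scaled $\langle q^2+p^2\rangle$ is at least $2u$.

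The Wigner function evolves as the probability density of a classical linear system. Given the earlier readings, the settings are fixed and the state is Gaussian, and the force shifts only its mean. Let $\Sigma_k(t)$ be the covariance conditioned on $y_1,\dots,y_k$. Let $a_k\le b_k$ be the eigenvalues of $\Sigma_k(t_k)$, and put $E_k=a_kb_k-1$. Conditioning on one more reading removes a matrix of rank one,
\[
\Sigma_{k-1}(t_k)=\Sigma_k(t_k)+\chi_k\chi_k^T .
\]
We write $G_k=|\chi_k|^2$ and $\rho_k=\det\Sigma_{k-1}(t_k)/\det\Sigma_k(t_k)$.

Let $S(t)$ be the trace of the covariance conditioned on the readings \emph{available} at time $t$. The scaled $\langle q^2+p^2\rangle$ is at least the expectation of $S(t)$. During the readout time, $y_k$ is not yet available and $\chi_k$ only rotates. For $0\le s<L_k=t_{k+1}-t_k$, we therefore have
\begin{equation}
S(t_k+s)\ge a_k+b_k+2\gamma s+\begin{cases}G_k,&s<\tau,\\0,&s\ge\tau.\end{cases}
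\label{eq:S}
\end{equation}

\textit{Information in one frame.} The matrix determinant lemma gives $\rho_k-1=\chi_k^T\Sigma_k(t_k)^{-1}\chi_k$, so
\begin{equation}
G_k\ge a_k(\rho_k-1).
\label{eq:G}
\end{equation}
Evaluating the determinant of the joint covariance of $(q(t_k),p(t_k),y_k)$ in two ways gives $\rho_k=\operatorname{Var}(y_k)/\operatorname{Var}(y_k|q,p)$, with the earlier readings fixed. The denominator is at least $r_k$, because $\xi_k$ has not yet acted on the particle. By Eq.~(\ref{eq:frame}) and the Cauchy--Schwarz inequality,
\begin{equation}
\rho_k-1\le\frac{\operatorname{Var}(\bar q_k)}{r_k}\le\int[\Sigma_{k-1}(t)]_{qq}\,dv(t).
\label{eq:info}
\end{equation}

\textit{Recoil in one frame.} Rotation preserves the determinant, and adding a variance $\epsilon$ to $p$ raises it by $\epsilon\Sigma_{qq}$. The recoil during exposure $k+1$ therefore raises $\det\Sigma_k(t)$ by at least $\rho_{k+1}-1$, according to Eq.~(\ref{eq:info}). Light can only increase $\Sigma_{qq}$, so the ambient noise raises the determinant at least as much as it would in the dark. In the dark, the final determinant would be at least $1+h_k(L_k)$, where
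\[
h_k(s)=(a_k+\gamma s)(b_k+\gamma s)-1 .
\]
Together these give $\rho_{k+1}(1+E_{k+1})\ge1+h_k(L_k)+(\rho_{k+1}-1)$, that is,
\begin{equation}
\rho_{k+1}E_{k+1}\ge h_k(L_k).
\label{eq:link}
\end{equation}
The same argument and the initial condition give $\rho_1E_1>0$. Since $h_k(s)\ge E_k$, all $E_k$ are positive by induction.

\textit{Energy during the readout.} We drop the index $k$ and put $\beta=b+g$. Equations~(\ref{eq:S}) and (\ref{eq:G}), with the inequality $X\ge u+u\ln(X/u)$ applied to $X=\beta$ and to $X=a\rho$, give
\[
\frac1\tau\int_0^\tau S\,ds\ge\beta+a\rho\ge2u+u\ln\frac{a\beta\rho}{u^2}.
\]
Now $h(\tau)=(a+g)\beta-1$ and $E=a(\beta-g)-1$. Expanding, and using $u^2+1=2u(1+g)$, we obtain the identity
\begin{equation}
a\beta\,h(\tau)-u^2E=(a\beta-u)^2+ag(\beta-u)^2\ge0 .
\label{eq:sos}
\end{equation}
Hence $a\beta/u^2\ge E/h(\tau)$, and
\begin{equation}
\int_0^\tau S\,ds\ge2u\tau+u\tau\ln\frac{\rho E}{h(\tau)} .
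\label{eq:dead}
\end{equation}

\textit{Energy after the readout.} For $s\ge\tau$, let $\Theta=a+b+2\gamma s$. Then $h'=\gamma\Theta$ and $0<h\le\Theta^2/4-1$, so $\Theta>2$. Using $2ug=(u-1)^2$, we find
\begin{equation}
S+u\tau\frac{h'}h\ge\Theta+\frac{2\Theta(u-1)^2}{\Theta^2-4}
\ge\Theta+\frac{(u-1)^2}{\Theta-2}\ge2u .
\label{eq:free}
\end{equation}
The last step is the inequality of arithmetic and geometric means.

\textit{Sum over frames.} We integrate Eq.~(\ref{eq:free}) and add Eq.~(\ref{eq:dead}). For $\tau\le s\le L_k$,
\[
\int_{t_k}^{t_k+s}S\,dt\ge2us+u\tau\ln\frac{\rho_kE_k}{h_k(s)} .
\]
When successive frames are added, the logarithms telescope by Eq.~(\ref{eq:link}). At $t=t_k+s$, the integral $J(t)=\int_{t_1}^tS\,dt'$ thus satisfies
\[
J(t)\ge2u(t-t_1)+u\tau\ln\frac{\rho_1E_1}{h_k(s)} .
\]
Equation~(\ref{eq:S}) also gives $h_k(s)\le(a_k+b_k+\gamma s)^2\le[J(t)/\tau]^2$. Any time within a later readout interval is less than $\tau$ after a time already covered, and $J$ is increasing. For all $t\ge t_1+\tau$, it follows that
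\begin{equation}
J(t)+2u\tau\ln\frac{J(t)}\tau\ge2u(t-t_1-\tau)+u\tau\ln(\rho_1E_1).
\end{equation}
No reading precedes the first frame, so $t_1$ and $\rho_1E_1$ do not depend on the measurement record. Hence $J(t)\ge2ut-O(\ln t)$ uniformly over all records. Taking the expectation proves Eq.~(\ref{eq:lower}) and completes the proof of Eq.~(\ref{eq:main}).

For Eq.~(\ref{eq:lower2}), note that the derivation of Eq.~(\ref{eq:link}) holds for every $\omega$ if we set $\gamma=0$. Thus $E_k>0$ and $a_k+b_k>2$. From $t_k+\tau$ to $t_{k+1}+\tau$, the latest available reading is $y_k$, so $S(t)\ge2+4\sqrt\eta\,\Gamma(t-t_k)$. The average of $t-t_k$ over this interval is $\tau+L_k/2\ge3\tau/2$. Dividing by $2\sqrt\eta$ gives Eq.~(\ref{eq:lower2}).

The function $2n_*(A)+1$ is positive and concave. The upper and lower bounds on $2\bar n_\mathrm{min}+1$ therefore differ by at most the factor $(\omega\tau+\pi)/(\omega\tau-1)$. For the example of Sec.~\ref{sec:strobe}, no scheme can go below $\bar n=274$, while the single delayed kick gives 304. Finally, solving $n_*(\Gamma\tau)<1$ shows that in the limit $\omega\tau\to\infty$ an occupation below one is reachable if and only if
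\begin{equation}
\eta>\frac19\qquad\text{and}\qquad\Gamma\tau<\frac{(3-\eta^{-1/2})^2}{12}.
\label{eq:threshold}
\end{equation}
A single lens with $\mathrm{NA}=0.9$ and $\eta_d=0.8$ thus requires about 16 frames per phonon of ambient heating. Even a perfectly efficient camera requires more than three.

\section{Conclusions}

We have shown that imaging based feedback cooling extends to oscillators far above the Nyquist frequency of the camera, and that it approaches the interferometric quantum limit as the heating per frame is reduced. The scheme needs only a pulsed light source, a weighted centroid and one delayed voltage pulse per frame. For fast oscillators, no other illumination waveform or force controller gives a lower energy, up to corrections of relative order $1/\omega\tau$.

These results have a definite scope. They concern one axis, so the transverse motion must be kept within the focus and the mean radiation pressure along the beam must be balanced. The lower bound assumes Gaussian noise, one position reading per frame and a fixed trap stiffness. It is not tight for slow oscillators: at 23.5 Hz and 221 fps, in the classical regime, we only place $\bar n_\mathrm{min}$ between $1.5\,\Gamma\tau$ and $4.7\,\Gamma\tau$. Reference~\onlinecite{minowa} reports excess heating without quoting its rate, so we make no prediction for that apparatus.

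Ground state cooling at 221 fps with $\eta=0.22$ would require $\Gamma<14$ s$^{-1}$, about three orders of magnitude below the rate measured in Ref.~\onlinecite{dania}. Equation~(\ref{eq:threshold}) shows that, within our model, this gap must be closed with a quieter trap or a faster camera and cannot be closed with a better control algorithm.

\section*{Data Availability Statement}

No data were generated. All numerical values follow from the equations above and the stated parameters.

\end{document}
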